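\documentclass[10pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,bm,enumitem,hyperref}
\setlist{leftmargin=*}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\newcommand{\bu}{\mathbf u}\newcommand{\bv}{\mathbf v}\newcommand{\bw}{\mathbf w}
\newcommand{\by}{\mathbf y}\newcommand{\be}{\mathbf e}\newcommand{\bb}{\mathbf b}
\newcommand{\bn}{\mathbf n}\newcommand{\ff}{\mathbf f}\newcommand{\bg}{\mathbf g}
\newcommand{\bH}{\mathbf H}\newcommand{\bL}{\mathbf L}\newcommand{\bZ}{\mathbf Z}
\newcommand{\bR}{\mathbf R}\newcommand{\bW}{\mathbf W}\newcommand{\bP}{\mathbf P}
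\newcommand{\bN}{\mathbf N}\newcommand{\bT}{\mathbf T}\newcommand{\bV}{\mathbf V}
\newcommand{\bs}{\mathbf s}\newcommand{\om}{\bm\omega}
\newcommand{\R}{\mathbb R}\newcommand{\V}{\mathbb V}\newcommand{\sA}{\mathscr A}
\newcommand{\step}[2]{\medskip\noindent\textbf{Step #1}: \textit{#2}.}

\title[Stokes without inf-sup condition on domains with boundary]{Stokes Without Inf-Sup Condition on Domains with Boundary:\\ A Coercive Formulation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35J70, 35Q30, 58J32, 65N12, 65N15, 65N30, 76D07}
\keywords{Stokes, Navier--Stokes, no-slip condition, coercivity, Hardy's inequality, quasi-optimality, equal-order elements}

\begin{document}

\begin{abstract}
We show that the no-slip Stokes problem is equivalent to a continuous and coercive variational problem for velocity and pressure. The formulation is local, contains only first derivatives, and refers to no mesh. It is valid on every bounded domain of $\R^d$, or of a hypersurface, that supports Hardy's inequality. Hence its Galerkin approximation is quasi-optimal for \emph{every} pair of conforming subspaces. The constant is at most $12$ for all convex domains in all dimensions, and at most $20$ for all simply connected planar domains, including those where the continuous inf-sup condition fails. We derive optimal $H^1$ and $L^2$ error estimates for equal-order elements without additional pressure regularity. We also prove quasi-optimality with arbitrary pairs for the transient Stokes problem, and for nonsingular solutions of the stationary Navier--Stokes equations at any Reynolds number.
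\end{abstract}

\maketitle

\section{Introduction}
The Stokes problem with no-slip condition,
\begin{equation}\label{eq:stokes}
 -\Delta\bu+\nabla p=\ff,\quad \dv\bu=0\quad\text{in }\Omega,\qquad \bu=0\quad\text{on }\partial\Omega,
\end{equation}
is the standard example of a saddle point problem. Its usual Galerkin approximation is stable only if the velocity and pressure spaces satisfy a discrete inf-sup condition \cite{BBF13}. This condition excludes the simplest pairs and must be verified anew for each family of elements, degrees and meshes. The continuous inf-sup constant is also fragile: it tends to zero on thin channels \cite{CO00} and vanishes on domains with an outward cusp \cite{Fri37}.

Nochetto and Shakipov \cite{NS25} found that the discrete condition can be dispensed with on a \emph{closed} hypersurface. They replace the constraint by a pressure Poisson equation, obtain an elliptic system in $\bH^1\times H^1$ that satisfies a G\r{a}rding inequality, and prove quasi-optimality for any pair of Lagrange spaces on sufficiently fine meshes. See \cite{Gue05} for the periodic case and \cite{NS26} for transient problems. As emphasized in \cite{NS26}, the absence of a boundary is what makes this work. A wall creates two obstacles. The boundary condition for the pressure involves the trace of the vorticity, which is meaningless for $\bu\in\bH^1$. Moreover, $p\notin H^1$ in general near a reentrant corner, so no formulation in $\bH^1\times H^1$ can be equivalent to \eqref{eq:stokes}.

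In this paper, we remove both obstacles by letting the pressure Poisson equation degenerate at the wall. To explain the idea, let $\Omega\subset\R^3$, $\delta:=\dist(\cdot,\partial\Omega)$ and $\rho:=\delta/2$. The field $\rho^2\nabla q$ vanishes on $\partial\Omega$ and is a legitimate test function for the momentum equation. Since $-\Delta\bu=\curl\curl\bu$ and $\curl(\rho^2\nabla q)=\nabla\rho^2\times\nabla q$, no second derivative of $q$ appears. We \emph{add} the resulting identity to the constraint and obtain
\begin{equation}\label{eq:intro}
\left\{\begin{aligned}
 (\nabla\bu,\nabla\bv)+(\nabla p,\bv)&=(\ff,\bv),\\
 (\rho^2\nabla p,\nabla q)-(\bu,\nabla q)+(\curl\bu,\nabla\rho^2\times\nabla q)&=(\ff,\rho^2\nabla q).
\end{aligned}\right.
\end{equation}
The natural norm of $V=(\bv,q)$ is $\|V\|_\rho:=(\|\nabla\bv\|^2+\|\rho\nabla q\|^2)^{1/2}$. The vorticity term is at most $\|\nabla\bu\|\,\|\rho\nabla q\|$ because $|\nabla\rho^2|\le\rho$. The other two coupling terms cancel when $V=U=(\bu,p)$, and they are bounded thanks to Hardy's inequality
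\begin{equation}\label{eq:hardy}
 \|v/\delta\|\le C_H\|\nabla v\|,\qquad\forall v\in H^1_0(\Omega).
\end{equation}

\textit{Our main result is that \eqref{eq:intro} is coercive and equivalent to \eqref{eq:stokes}, and that its Galerkin solution $U_h$ in an arbitrary conforming space $\V_h=\bV_h\times Q_h$ satisfies}
\begin{equation}\label{eq:cea-intro}
 \|U-U_h\|_\rho\le(4C_H+4)\inf_{V_h\in\V_h}\|U-V_h\|_\rho .
\end{equation}
See Theorems \ref{thm:reform} and \ref{thm:cea}, which hold in any dimension and also cover hypersurfaces with boundary. No mesh size restriction, shape regularity, inverse inequality or tuning parameter is involved. Thus \eqref{eq:cea-intro} applies equally to anisotropic meshes, spectral and $hp$ methods, splines, sparse grids and reduced bases. Every convex domain, however thin, has $C_H\le2$. On Lipschitz domains, $\|\cdot\|_\rho$ controls the usual $\bH^1\times L^2/\R$ norm.

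We complement \eqref{eq:cea-intro} with three results for flat domains.
\begin{itemize}
\item Equal-order elements converge with order $h^s$ under the usual regularity $(\bu,p)\in\bH^{1+s}\times H^s$, provided $\ff\in\bH^s$. On convex polygons and polyhedra, the velocity gains one order in $\bL^2$ (Theorems \ref{thm:rates} and \ref{thm:l2}).
\item A frequency-dependent weight gives a similar estimate for the resolvent problem, uniformly in the right half-plane. This yields space-time quasi-optimality for the transient Stokes problem (Theorem \ref{thm:transient}).
\item For the stationary Navier--Stokes equations with a force of any size, a reformulation with exactly the same solutions gives stability and convergence for arbitrary pairs, and quasi-optimality at nonsingular solutions (Theorem \ref{thm:ns}).
\end{itemize}

There are many earlier ways around the inf-sup condition. Testing the momentum residual with $h^2\nabla q$ goes back to Hughes, Franca and Balestra \cite{HFB86}; see also \cite{BP84,BD88,BG04}. Closest to \eqref{eq:intro} is the method of Pacheco, Schussnig, Steinbach and Fries \cite{PSSF21}, see also \cite{GP24}. It uses the curl-curl form of the viscous residual, as in \cite{JL04,LLP07}, and turns it into a boundary integral of the vorticity. These methods are mesh dependent, and the viscous terms of the consistent ones are controlled by inverse inequalities. Least-squares formulations are coercive, but need additional unknowns \cite{CMM97} or negative norms \cite{BP96}. The coercive formulation of Ciarlet and Jamelot \cite{CJ24} has the gradient part of $\ff\in\bH^{-1}$, that is, the pressure itself, on its right-hand side, and requires an iteration when this is not known.

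Distance weights are familiar in the analysis of the divergence operator \cite{BS88,DMRT10}. Recently, Xin, Xie and Gong \cite{XXG26} combined $-\dv\delta^2\nabla$ with Hardy's inequality to precondition the standard saddle point system. In spirit, our result parallels the weighted regularization of Maxwell's equations \cite{CD02} and the coercive formulation of the Helmholtz equation \cite{MS14}. To our knowledge, \eqref{eq:intro} is the first local, mesh-independent, continuous and coercive formulation of \eqref{eq:stokes} in velocity and pressure alone.

Section \ref{sec:prelim} collects notation and basic facts. Section \ref{sec:reform} establishes the reformulation, and Section \ref{sec:disc} treats its discretization. Sections \ref{sec:transient} and \ref{sec:ns} concern the transient and nonlinear problems. Conclusions are drawn in Section \ref{sec:concl}.

\section{Preliminaries}\label{sec:prelim}
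Let $d\ge2$, and let $\Gamma$ be either $\R^d$ (the \emph{flat case}) or a smooth, closed, connected hypersurface in $\R^{d+1}$ with unit normal $\bn$. In the latter case, vector fields are tangential, $\nabla$ is the covariant derivative, and $\Delta$ is the Laplace--Beltrami or Bochner Laplacian. The Ricci map is $\bR=\tr(\bW)\bW-\bW^2$, where $\bW$ is the Weingarten map; $\bR=0$ in the flat case.

Throughout, $\Omega\subset\Gamma$ is bounded, open and connected, $\partial\Omega\ne\emptyset$, and $\delta$ is the geodesic distance to $\partial\Omega$, so $|\nabla\delta|\le1$. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2(\Omega)$, $\|\cdot\|_D$ for the norm of $L^2(D)$, and $\|\cdot\|_s$ for that of $H^s(\Omega)$.

\subsection{Hardy's inequality}
Our only further assumption on $\Omega$ is \eqref{eq:hardy}, with $C_H\ge1$. It extends to vector fields with the same constant because $|\nabla|\bv||\le|\nabla\bv|$. It holds for all Lipschitz domains \cite{Nec62}, with $C_H=2$ for convex domains in $\R^d$ \cite{MMP98}, and with $C_H=4$ for simply connected domains in $\R^2$ \cite{Anc86}.

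\subsection{Function spaces}
We set
\[
 Q:=\{q\in H^1_{\rm loc}(\Omega):\delta\nabla q\in\bL^2\}/\R,\qquad
 \V:=\bH^1_0\times Q,\qquad \bZ:=\{\bv\in\bH^1_0:\dv\bv=0\},
\]
and denote elements of $\V$ by $U=(\bu,p)$ and $V=(\bv,q)$. By local Poincar\'e inequalities, $Q$ is a Hilbert space with norm $\|\delta\nabla q\|$. On Lipschitz and, more generally, John domains in $\R^d$, the improved Poincar\'e inequality \cite{BS88,Hur94} gives
\begin{equation}\label{eq:poincare}
 \|q\|_{L^2/\R}\le C(\Omega)\|\delta\nabla q\|,\qquad\forall q\in Q.
\end{equation}
The next lemma explains why the pressure will need no boundary condition.

\begin{lemma}[density]\label{lem:density}
The space $C_c^\infty(\Omega)$ is dense in $Q$. For $q\in Q$ and $\bv\in\bH^1_0$,
\begin{equation}\label{eq:b}
 |(\nabla q,\bv)|\le C_H\|\delta\nabla q\|\,\|\nabla\bv\|,\qquad\text{and}\qquad(\nabla q,\bv)=0\ \text{ if }\bv\in\bZ.
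\end{equation}
Moreover, every $v\in H^1(\Omega)$ with $v/\delta\in L^2$ belongs to $H^1_0$.
\end{lemma}
\begin{proof}
The truncations $\max\{-k,\min\{q,k\}\}$ converge to $q$ in $Q$, so we may assume that $q$ is bounded. Let $\eta_n:=\min\{1,(n\delta-1)_+\}$ and $D_n:=\{x\in\Omega:\delta(x)<2/n\}$. Then $\delta|\nabla\eta_n|\le2$ and
\[
 \|\delta\nabla(q-\eta_nq)\|\le\|\delta\nabla q\|_{D_n}+2\|q\|_{D_n}\to0 .
\]
Mollifying $\eta_nq$ proves the density. The bound in \eqref{eq:b} follows from \eqref{eq:hardy}. The orthogonality holds for $q\in C_c^\infty$, hence for all $q\in Q$. Finally, $\|v\nabla\eta_n\|\le2\|v/\delta\|_{D_n}\to0$, so $\eta_nv\to v$ in $H^1$.
\end{proof}

\subsection{Elliptic theory}
In the flat case, $\Omega$ has a Whitney cover by balls $B$ whose doubles $2B$ have bounded overlap, and whose radii are comparable to $\delta$ on $2B$. Summing the scaled interior $H^2$ estimate for the Laplacian over this cover gives, for $g\in H^1_{\rm loc}$,
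\begin{equation}\label{eq:interior}
 \|\delta^{j+1}\nabla^2g\|\le C\big(\|\delta^{j+1}\Delta g\|+\|\delta^j\nabla g\|\big),\qquad j=0,1.
\end{equation}

\subsection{Decomposition of the Bochner Laplacian}
We use the convention $(\nabla\bu)_{ij}=\partial_ju_i$ and define the vorticity tensor $\om(\bu):=\nabla\bu-\nabla^T\bu$. The Ricci identity $\dv\nabla^T\bu=\nabla\dv\bu+\bR\bu$, see \cite[\S2.6]{NS25}, and integration by parts yield
\begin{equation}\label{eq:bochner}
 (\nabla\bu,\nabla\bv)=(\om(\bu),\nabla\bv)+(\dv\bu,\dv\bv)-(\bR\bu,\bv).
\end{equation}
This holds for $\bu,\bv\in\bH^1_0$, and for $\bu\in\bH^1_{\rm loc}$ if $\bv\in\bH^1$ has compact support. The nonzero singular values of a real or complex skew-symmetric matrix occur in pairs. Hence, with the Frobenius norm for $\om$,
\begin{equation}\label{eq:omega}
 |\om(\bu)\xi|\le\tfrac1{\sqrt2}|\om(\bu)|\,|\xi|,\qquad
 \tfrac1{\sqrt2}\|\om(\bu)\|\le\kappa\|\nabla\bu\|,\qquad\forall\bu\in\bH^1_0 .
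\end{equation}
Here $\kappa:=\sqrt2$ in general. In the flat case we take $\kappa:=1$, because \eqref{eq:bochner} gives $\|\nabla\bu\|^2=\frac12\|\om(\bu)\|^2+\|\dv\bu\|^2$.

\subsection{The Stokes problem}
We consider loads with $\delta\ff\in\bL^2$; they belong to $\bH^{-1}$ by \eqref{eq:hardy}. The Stokes velocity is the unique $\bu\in\bZ$ such that $(\nabla\bu,\nabla\bv)=(\ff,\bv)$ for all $\bv\in\bZ$, and $\|\nabla\bu\|\le C_H\|\delta\ff\|$. By de Rham's theorem there is $p\in L^2_{\rm loc}$, unique up to a constant, for which \eqref{eq:stokes} holds in distributions. Testing with gradients and using \eqref{eq:bochner} shows that $\Delta p=\dv(\ff+\bR\bu)\in H^{-1}_{\rm loc}$, whence $p\in H^1_{\rm loc}$. We call $(\bu,p)$ the \emph{Stokes solution}. Its definition does not require the continuous inf-sup condition.

\section{Reformulation and stability}\label{sec:reform}
\subsection{The weighted pressure equation}
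For $m=1$, the following identity is the pressure equation of \cite{NS25}.

\begin{lemma}[weighted pressure equation]\label{lem:ppe}
Let $\bu\in\bH^1_{\rm loc}$, $p\in H^1_{\rm loc}$ and $\ff\in\bL^2_{\rm loc}$ satisfy $-\Delta\bu+\nabla p=\ff$ and $\dv\bu=0$ in $\Omega$. Let $m$ be locally Lipschitz and $q\in H^1_{\rm loc}$. If $m$ or $q$ has compact support in $\Omega$, then
\begin{equation}\label{eq:ppe}
 \big(m\nabla p+\om(\bu)\nabla m-m\bR\bu,\nabla q\big)=(m\ff,\nabla q).
\end{equation}
\end{lemma}
\begin{proof}
Both sides are continuous with respect to $q$ in $H^1$ near the compact support, so we may assume that $q$ is smooth. Then $\bv=m\nabla q$ is a compactly supported Lipschitz field, and $\nabla\bv=m\nabla^2q+\nabla q\otimes\nabla m$. The Hessian is symmetric, so $(\om(\bu),\nabla\bv)=(\om(\bu)\nabla m,\nabla q)$. It remains to test the momentum equation with $\bv$ and to use \eqref{eq:bochner}.
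\end{proof}

\begin{lemma}[pressure regularity]\label{lem:preg}
If $\delta\ff\in\bL^2$, then the Stokes solution belongs to $\V$, and $\|\delta\nabla p\|\le C(\Omega)\|\delta\ff\|$. If $m$ is locally Lipschitz with $|m|\le C\delta^2$ and $|\nabla m|\le C\delta$, then \eqref{eq:ppe} holds for all $q\in Q$.
\end{lemma}
\begin{proof}
Take $m=\delta_n^2$ with $\delta_n:=(\delta-1/n)_+$, and $q=p$, in \eqref{eq:ppe}. By \eqref{eq:omega},
\[
 \|\delta_n\nabla p\|\le\|\delta\ff\|+2\kappa\|\nabla\bu\|+\|\delta\bR\bu\|.
\]
Monotone convergence gives the first assertion. Under the stated bounds on $m$, both sides of \eqref{eq:ppe} are then continuous on $Q$, and Lemma \ref{lem:density} (density) gives the second.
\end{proof}

\subsection{Coercive system}
We call a Lipschitz function $\rho$ an \emph{admissible weight} if, for some $\varepsilon>0$,
\begin{equation}\label{eq:adm}
 \varepsilon\delta\le\rho\le\delta,\qquad \gamma:=2\kappa\|\nabla\rho\|_{L^\infty}+C_H\|\rho\,\delta\,\bR\|_{L^\infty}\le1 .
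\end{equation}
The weight $\rho=\varepsilon\delta$ with $\varepsilon^{-1}=2\kappa+C_H\|\delta^2\bR\|_{L^\infty}$ is always admissible; in the flat case it equals $\delta/2$. If $\rho$ is admissible, so is $\min\{\rho,\ell\}$ for each constant $\ell>0$. We endow $\V$ with the norm $\|\cdot\|_\rho$ of the introduction and define
\begin{align*}
 c(\bu,q)&:=\big(\om(\bu)\nabla\rho^2-\rho^2\bR\bu,\nabla q\big),\\
 \sA[U,V]&:=(\nabla\bu,\nabla\bv)+(\rho^2\nabla p,\nabla q)+(\nabla p,\bv)-(\bu,\nabla q)+c(\bu,q),\\
 F[V]&:=(\ff,\bv+\rho^2\nabla q).
\end{align*}
The reformulation reads: find $U\in\V$ such that
\begin{equation}\label{eq:pb}
 \sA[U,V]=F[V],\qquad\forall V\in\V .
\end{equation}
In $\R^3$ we have $\om(\bu)\xi=\curl\bu\times\xi$, and \eqref{eq:pb} coincides with \eqref{eq:intro}.

\begin{proposition}[properties of $\sA$]\label{prop:A}
If $\rho$ is admissible, then for all $U,V\in\V$
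\[
 \sA[V,V]\ge\tfrac12\|V\|_\rho^2,\qquad|\sA[U,V]|\le(C_H/\varepsilon+2)\,\|U\|_\rho\|V\|_\rho .
\]
\end{proposition}
\begin{proof}
By \eqref{eq:omega} and \eqref{eq:hardy},
\begin{equation}\label{eq:c}
 |c(\bu,q)|\le\big(2\|\om(\bu)\nabla\rho\|+\|\rho\bR\bu\|\big)\|\rho\nabla q\|\le\gamma\|\nabla\bu\|\,\|\rho\nabla q\| .
\end{equation}
Hence $\sA[V,V]=\|V\|_\rho^2+c(\bv,q)\ge\frac12\|V\|_\rho^2$. The first two terms of $\sA$ form the inner product of $\V$. By \eqref{eq:b} and \eqref{eq:c}, the other three are bounded by
\[
 \frac{C_H}\varepsilon\|\rho\nabla p\|\,\|\nabla\bv\|+\Big(\frac{C_H}\varepsilon+1\Big)\|\nabla\bu\|\,\|\rho\nabla q\|
 \le\Big(\frac{C_H}\varepsilon+1\Big)\|U\|_\rho\|V\|_\rho.\qedhere
\]
\end{proof}

\begin{theorem}[coercive reformulation]\label{thm:reform}
Let $\rho$ be admissible and $\delta\ff\in\bL^2$. Then \eqref{eq:pb} has a unique solution $U\in\V$, this solution is the Stokes solution, and
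\begin{equation}\label{eq:E}
 \|U\|_\rho\le E:=2(C_H+1)\|\delta\ff\| .
\end{equation}
\end{theorem}
\begin{proof}
Hardy's inequality gives $|F[V]|\le\frac12E\|V\|_\rho$. Existence, uniqueness and \eqref{eq:E} thus follow from Proposition \ref{prop:A} (properties of $\sA$) and the Lax--Milgram lemma.

Let $(\bu,p)$ be the Stokes solution, which lies in $\V$ by Lemma \ref{lem:preg} (pressure regularity). It satisfies \eqref{eq:pb} for $V=(\bv,0)$ with $\bv$ smooth and compactly supported, hence for all $\bv\in\bH^1_0$ by \eqref{eq:b}. For $V=(0,q)$, equation \eqref{eq:pb} is the sum of \eqref{eq:ppe} with $m=\rho^2$ and of $-(\bu,\nabla q)=0$. These hold for all $q\in Q$ by Lemmas \ref{lem:preg} and \ref{lem:density}. By uniqueness, $U=(\bu,p)$.
\end{proof}

\section{Discretization}\label{sec:disc}
\subsection{Well-posedness and quasi-optimality}
Let $\V_h=\bV_h\times Q_h$ be any finite-dimensional subspace of $\V$. We seek $U_h=(\bu_h,p_h)\in\V_h$ such that
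\begin{equation}\label{eq:disc}
 \sA[U_h,V_h]=F[V_h],\qquad\forall V_h\in\V_h .
\end{equation}

\begin{theorem}[quasi-optimality for arbitrary pairs]\label{thm:cea}
Let $\rho$ be admissible, $\delta\ff\in\bL^2$, and let $U$ be the Stokes solution. Then \eqref{eq:disc} has a unique solution, $\|U_h\|_\rho\le E$, and
\begin{equation}\label{eq:cea}
 \|U-U_h\|_\rho\le(2C_H/\varepsilon+4)\inf_{V_h\in\V_h}\|U-V_h\|_\rho .
\end{equation}
In the flat case with $\rho=\delta/2$, the constant is $4C_H+4$. It can be taken to be $12$ for every bounded convex domain in $\R^d$, and $20$ for every bounded simply connected domain in $\R^2$.
\end{theorem}
\begin{proof}
Coercivity is inherited by $\V_h$, which gives unique solvability and the bound on $U_h$. By Theorem \ref{thm:reform} (coercive reformulation), $\sA[U-U_h,V_h]=0$ for all $V_h\in\V_h$. Therefore
\[
 \tfrac12\|U-U_h\|_\rho^2\le\sA[U-U_h,U-V_h]\le(C_H/\varepsilon+2)\|U-U_h\|_\rho\|U-V_h\|_\rho .\qedhere
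\]
\end{proof}

Truncating the weight shifts the balance between the two unknowns without any loss in the constants.

\begin{corollary}[truncated weight]\label{cor:trunc}
In the flat case, let $\rho=\min\{\delta/2,\ell\}$ with any $\ell>0$. Then for all $(\bv_h,q_h)\in\V_h$
\[
 \|U-U_h\|_\rho\le(4C_H+5)\|\nabla(\bu-\bv_h)\|+2\ell^{-1}\|\bu-\bv_h\|+2\|p-q_h\|_{L^2/\R}+5\|\rho\nabla(p-q_h)\| .
\]
\end{corollary}
\begin{proof}
Put $V_h=(\bv_h,q_h)$. We have $\frac12\|U_h-V_h\|_\rho^2\le\sA[U-V_h,U_h-V_h]$. We integrate $(\nabla(p-q_h),\bu_h-\bv_h)$ by parts, and use \eqref{eq:c} and $\|\dv\bv\|\le\|\nabla\bv\|$, to get
\[
 \tfrac12\|U_h-V_h\|_\rho\le2\|U-V_h\|_\rho+\|p-q_h\|_{L^2/\R}+\|(\bu-\bv_h)/\rho\| .
\]
We conclude with $1/\rho\le2/\delta+1/\ell$, \eqref{eq:hardy} and the triangle inequality.
\end{proof}

For Lagrange elements of degrees $k_u,k_p$ and smooth solutions, the choice $\ell=h$ thus gives the order $\min\{k_u,k_p+1\}$ of classical stabilized methods.

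\begin{remark}[penalized surface elements]
On a hypersurface one may use non-tangential velocities in $H^1_0(\Omega;\R^{d+1})$, as in \cite{NS25}. Let $\bP=\mathbf I-\bn\otimes\bn$ and $\tau>0$. Replace $\bu,\bv$ by $\bP\bu,\bP\bv$ in $\sA$, $F$ and $\|\cdot\|_\rho$, and add $\tau^{-2}(\bn\cdot\bu,\bn\cdot\bv)$ both to $\sA$ and to the inner product. Consistency and Proposition \ref{prop:A} are unaffected, so \eqref{eq:cea} holds with the same constant.
\end{remark}

\subsection{Optimal error estimates}
For the rest of this section, $\Omega\subset\R^d$ is a Lipschitz polytope and $\rho$ is a fixed admissible weight. The spaces $\bV_h$ and $Q_h$ consist of continuous piecewise polynomials of degrees $k_u,k_p\ge1$ on a conforming, shape-regular simplicial mesh. We write $h_T$ for the diameter of an element $T$, $h=\max h_T$, and $\Omega_T$ for the patch of elements touching $T$. Constants hidden in $\lesssim$ are independent of $h$ and of the functions involved.

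Let $I_h$ be a Cl\'ement-type quasi-interpolant of degree $k_p$ \cite{Cle75}: $\|I_hq\|_T\lesssim\|q\|_{\Omega_T}$, and $I_hq=q$ on $T$ if $q$ is a polynomial of degree $k_p$ on $\Omega_T$. We call $T$ \emph{interior} if $\dist(\Omega_T,\partial\Omega)\ge h_T$. In that case $\delta\ge h_T$ on $\Omega_T$ and $\max_{\Omega_T}\delta\lesssim\min_{\Omega_T}\delta$. For all other elements, $\delta\lesssim h_T$ on $\Omega_T$.

The norm of $Q$ contains a derivative, so one might expect \eqref{eq:cea} to demand more regularity of $p$ than a mixed method does. It does not, because the singular part of $p$ is harmonic.

\begin{theorem}[optimal error estimates]\label{thm:rates}
Let $0<s\le\min\{k_u,k_p\}$ be real, and let $\bu\in\bH^{1+s}$, $p\in H^s$, $\ff\in\bH^s$. Then
\[
 \|\nabla(\bu-\bu_h)\|+\|\delta\nabla(p-p_h)\|+\|p-p_h\|_{L^2/\R}\lesssim h^s\big(\|\bu\|_{1+s}+\|p\|_s+\|\ff\|_s\big).
\]
\end{theorem}
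\begin{proof}
Extend $\ff$ to $\bH^s(\R^d)$ and let $\nabla p_0$ be the gradient part of its Helmholtz decomposition on $\R^d$, with $\int_\Omega p_0=0$. Then $\|p_0\|_{1+s}\lesssim\|\ff\|_s$, and $\phi:=p-p_0\in H^s$ is harmonic in $\Omega$. Standard interpolation estimates apply to $\bu$ and $p_0$. In view of \eqref{eq:cea} and \eqref{eq:poincare}, it suffices to prove
\begin{equation}\label{eq:harm}
 \|\delta\nabla(\phi-I_h\phi)\|\lesssim h^s\|\phi\|_s .
\end{equation}
Let $n:=\lceil s\rceil\le k_p$. If $D\subset\Omega$ is a ball or a patch, the Bramble--Hilbert lemma \cite{DS80} provides a polynomial $P_D$ of degree at most $n-1$ with $\|\phi-P_D\|_D\lesssim(\operatorname{diam}D)^s|\phi|_{H^s(D)}$. The squares of these seminorms can be summed over sets with bounded overlap.

\step1{Interior elements}
Let $B$ be a Whitney ball of radius $r$ and $\eta_r$ a radial mollifier of radius $r$. By the mean value property, $\nabla^{n+1}\phi=(\phi-P_{2B})*\nabla^{n+1}\eta_r$ on $B$. Hence $\|\nabla^{n+1}\phi\|_B\lesssim r^{s-n-1}|\phi|_{H^s(2B)}$, and summation gives $\|\delta^{n+1-s}\nabla^{n+1}\phi\|\lesssim\|\phi\|_s$. For interior $T$,
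\[
 \|\delta\nabla(\phi-I_h\phi)\|_T\lesssim h_T^n\|\delta\nabla^{n+1}\phi\|_{\Omega_T}\le h_T^s\|\delta^{n+1-s}\nabla^{n+1}\phi\|_{\Omega_T}.
\]

\step2{Remaining elements}
Let $\psi:=\phi-P_{\Omega_T}$, so that $\phi-I_h\phi=\psi-I_h\psi$ on $T$ and $\Delta\psi$ is a polynomial. With the element bubble $b_T$, we have
\[
 \|\Delta\psi\|_{\Omega_T}^2\lesssim\int_Tb_T^2|\Delta\psi|^2=\int_T\psi\,\Delta(b_T^2\Delta\psi)\lesssim h_T^{-2}\|\psi\|_T\|\Delta\psi\|_T .
\]
Let $\zeta$ be the product of $\delta$ and the sum of the hat functions of the vertices of $T$. Then $\zeta=\delta$ on $T$, $\zeta=0$ on $\partial\Omega_T$, $\zeta\lesssim h_T$ and $|\nabla\zeta|\lesssim1$. Multiply $\Delta\psi$ by $(\zeta-t)_+^2\psi$, integrate by parts and let $t\downarrow0$. This gives the Caccioppoli estimate
\[
 \|\delta\nabla\psi\|_T\lesssim\|\psi\|_{\Omega_T}+h_T^2\|\Delta\psi\|_{\Omega_T}\lesssim\|\psi\|_{\Omega_T}.
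\]
Also $\|\delta\nabla I_h\psi\|_T\lesssim\|I_h\psi\|_T\lesssim\|\psi\|_{\Omega_T}$. Hence $\|\delta\nabla(\phi-I_h\phi)\|_T\lesssim h_T^s|\phi|_{H^s(\Omega_T)}$. Summing the squares over all elements proves \eqref{eq:harm}.
\end{proof}

\subsection{Duality argument}
The adjoint of \eqref{eq:pb} is not a Stokes problem, and its regularity needs a proof. We make two assumptions. First, the Stokes solution $(\bw,\pi)$ with load $\bg\in\bL^2$ satisfies
\begin{equation}\label{eq:H2}
 \|\bw\|_2+\|\nabla\pi\|\lesssim\|\bg\|,
\end{equation}
as it does on convex polygons and polyhedra \cite{KO76,Dau89}. Second,
\begin{equation}\label{eq:smooth}
 \rho\in C^2(\Omega),\qquad|\nabla^2\rho|\lesssim1/\delta .
\end{equation}
On a convex polytope, let $\delta_i$ be the distances to the hyperplanes of the facets. Then $\rho=\frac12(\sum_i\delta_i^{-1})^{-1}$ is comparable to $\delta$ and satisfies \eqref{eq:smooth}. It is admissible because $2|\nabla\rho|\le\sum_i(2\rho/\delta_i)^2\le1$.

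\begin{lemma}[regularity of the adjoint problem]\label{lem:adj}
Assume \eqref{eq:H2} and \eqref{eq:smooth}. For $\bg\in\bL^2$, there is $Y=(\by,y)\in\V$ such that $\sA[V,Y]=(\bg,\bv)$ for all $V\in\V$, and
\[
 \|\by\|_2+\|\nabla y\|+\|\delta\nabla^2y\|\lesssim\|\bg\| .
\]
\end{lemma}
\begin{proof}
Let $(\bw,\pi)$ be as in \eqref{eq:H2}. We first solve $y-\dv(\rho^2\nabla y)=-\pi$. Writing $y=z-\pi$, this becomes
\begin{equation}\label{eq:y}
 \Delta y=G:=\frac z{\rho^2}-\frac2\rho\nabla\rho\cdot\nabla y .
\end{equation}
We therefore seek $z\in H^1_0$ such that
\[
 (\nabla z,\nabla\varphi)+(z/\rho-2\nabla\rho\cdot\nabla z,\varphi/\rho)=(\nabla\pi,\nabla\varphi)-2(\nabla\rho\cdot\nabla\pi,\varphi/\rho),\qquad\forall\varphi\in H^1_0 .
\]
The left-hand side is continuous by \eqref{eq:hardy}. For $\varphi=z$ it is at least $\frac12(\|\nabla z\|^2+\|z/\rho\|^2)$, since $|\nabla\rho|\le\frac12$. So $z$ exists and $\|z/\delta\|+\|\nabla z\|+\|\nabla y\|\lesssim\|\bg\|$. It follows that $\|\delta G\|\lesssim\|\bg\|$, and \eqref{eq:interior} with $j=0$ bounds $\|\delta\nabla^2y\|$. By \eqref{eq:y} and \eqref{eq:smooth},
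\[
 \delta^2|\nabla G|\lesssim|\nabla z|+|z|/\delta+|\nabla y|+\delta|\nabla^2y| .
\]
Applying \eqref{eq:interior} with $j=1$ to the derivatives of $y$ now bounds $\|\delta^2\nabla^3y\|$. Consequently $\|\rho^2\nabla y\|_2\lesssim\|\bg\|$, and $\rho^2\nabla y\in\bH^1_0$ by Lemma \ref{lem:density} (density).

Set $\by:=\bw-\rho^2\nabla y$. By \eqref{eq:bochner}, $c(\bv,y)=(\nabla\bv,\nabla(\rho^2\nabla y))-(\dv\bv,\dv(\rho^2\nabla y))$. Using \eqref{eq:b}, we obtain
\[
 \sA[V,Y]=(\nabla\bv,\nabla\bw)+(\nabla q,\bw)+\big(\dv\bv,y-\dv(\rho^2\nabla y)\big)=(\nabla\bv,\nabla\bw)-(\dv\bv,\pi)=(\bg,\bv).\qedhere
\]
\end{proof}

\begin{theorem}[$L^2$-error estimate]\label{thm:l2}
If \eqref{eq:H2} and \eqref{eq:smooth} hold, then $\|\bu-\bu_h\|\lesssim h\|U-U_h\|_\rho$.
\end{theorem}
\begin{proof}
Let $Y$ be given by Lemma \ref{lem:adj} with $\bg=\bu-\bu_h$. The quantity $\|\delta\nabla(y-I_hy)\|_T$ is bounded by $Ch_T\|\delta\nabla^2y\|_{\Omega_T}$ on interior elements, and by $Ch_T\|\nabla y\|_{\Omega_T}$ on the others. Since $\by\in\bH^2\cap\bH^1_0$, there is $Y_h\in\V_h$ with $\|Y-Y_h\|_\rho\lesssim h\|\bg\|$. Galerkin orthogonality gives $\|\bg\|^2=\sA[U-U_h,Y-Y_h]\lesssim h\|U-U_h\|_\rho\|\bg\|$.
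\end{proof}

\section{The transient Stokes problem}\label{sec:transient}
We return to arbitrary subspaces $\V_h$ and arbitrary domains $\Omega\subset\R^d$ satisfying \eqref{eq:hardy}, and we take $\rho=\delta/4$.

\subsection{The resolvent problem}
We complexify all spaces, with $(\cdot,\cdot)$ antilinear in its second argument. For $\operatorname{Re}\lambda\ge0$ and $\ff\in\bL^2$, let $\bu\in\bZ$ solve $\lambda(\bu,\bv)+(\nabla\bu,\nabla\bv)=(\ff,\bv)$ for all $\bv\in\bZ$. Let $U=(\bu,p)$ be the corresponding Stokes solution, with load $\ff-\lambda\bu$. Define
\[
 m:=\frac{\rho^2}{1+\lambda\rho^2},\qquad\|V\|_\lambda^2:=|\lambda|\,\|\bv\|^2+\|\nabla\bv\|^2+\||m|^{1/2}\nabla q\|^2 .
\]
Since $|1+\lambda\rho^2|\ge\max\{1,|\lambda|\rho^2\}$ and $\nabla m=2\rho\nabla\rho/(1+\lambda\rho^2)^2$,
\begin{equation}\label{eq:m}
 |m|\le\rho^2,\qquad|\lambda m|\le1,\qquad|\nabla m|\le\tfrac12|m|^{1/2},\qquad|m|^{-1}\le\rho^{-2}+|\lambda| .
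\end{equation}
By Lemmas \ref{lem:density} and \ref{lem:preg}, which extend to complex data and weights by linearity, $U$ satisfies
\begin{equation}\label{eq:res}
\left\{\begin{aligned}
 a_1[U,\bv]&:=\lambda(\bu,\bv)+(\nabla\bu,\nabla\bv)+(\nabla p,\bv)=(\ff,\bv),\\
 a_2[U,q]&:=\big(m(\lambda\bu+\nabla p)+\om(\bu)\nabla m-\bu,\nabla q\big)=(m\ff,\nabla q),
\end{aligned}\right.\qquad\forall V\in\V.
\end{equation}

\begin{proposition}[uniform quasi-optimality]\label{prop:res}
For every $\lambda$ with $\operatorname{Re}\lambda\ge0$, system \eqref{eq:res} has a unique Galerkin solution $U_h\in\V_h$, and
\begin{gather}
 \|U-U_h\|_\lambda\le7(4C_H+3)\inf_{V_h\in\V_h}\|U-V_h\|_\lambda,\label{eq:res-cea}\\
 |\lambda|\,\|\bu_h\|+\|U_h\|_\rho\le C(\Omega)\|\ff\|.\label{eq:res-stab}
\end{gather}
\end{proposition}
\begin{proof}
Let $\sA_\lambda[U,V]:=a_1[U,\bv]+\overline{a_2[U,q]}$. Then
\[
 \sA_\lambda[V,V]=\lambda\|\bv\|^2+\|\nabla\bv\|^2+\int_\Omega\overline m\,|\nabla q|^2+\big(\nabla q,\lambda m\bv+\om(\bv)\nabla m\big).
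\]
The numbers $\lambda$, $1$ and $\overline m=|m|^2(\rho^{-2}+\lambda)$ lie in one closed quadrant. The sum of the first three terms therefore has modulus at least $\|V\|_\lambda^2/\sqrt2$. By \eqref{eq:m} and \eqref{eq:omega}, the last term is bounded by
\[
 \big(|\lambda|^{1/2}\|\bv\|+\tfrac12\|\nabla\bv\|\big)\||m|^{1/2}\nabla q\|\le\tfrac{\sqrt5}4\|V\|_\lambda^2 .
\]
As $\frac1{\sqrt2}-\frac{\sqrt5}4>\frac17$, we get $|\sA_\lambda[V,V]|\ge\frac17\|V\|_\lambda^2$. In particular, the square Galerkin system is invertible.

Next, \eqref{eq:m} and \eqref{eq:hardy} give $\||m|^{-1/2}\bv\|\le4C_H(|\lambda|\|\bv\|^2+\|\nabla\bv\|^2)^{1/2}$. Arguing as in Proposition \ref{prop:A}, we find $|\sA_\lambda[U,V]|\le(1+4C_H+\frac{\sqrt5}2)\|U\|_\lambda\|V\|_\lambda$ for all $U,V\in\V$. Since $\sA_\lambda$ is additive in each argument, Galerkin orthogonality yields \eqref{eq:res-cea}.

Finally, put $\mu:=1+|\lambda|$. With constants depending only on $\Omega$, we have $\mu^{1/2}\|\bv\|\lesssim\|V\|_\lambda$ and $\rho^2\lesssim\mu|m|\lesssim1$. Testing with $U_h$ gives $\mu^{1/2}\|U_h\|_\lambda\lesssim\|\ff\|$, and \eqref{eq:res-stab} follows.
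\end{proof}

\subsection{The semidiscrete method}
In this subsection, norms are taken in $L^2(\R\times\Omega)$, and data and solutions vanish for $t<0$. For square integrable $\ff$, let $\bu\in H^1(\R;\bL^2)\cap L^2(\R;\bZ)$ be the solution of the transient Stokes problem. Its pressure lies in $L^2(\R;Q)$ by Lemma \ref{lem:preg} (pressure regularity).

The weight $m$ is the Laplace transform of the kernel $M(t,x):=e^{-t/\rho(x)^2}$, $t>0$. With $*$ denoting convolution in time, \eqref{eq:res} corresponds to the following method: for all $(\bv_h,q_h)\in\V_h$ and a.e.\ $t$,
\begin{equation}\label{eq:semi}
\left\{\begin{aligned}
 (\partial_t\bu_h,\bv_h)+(\nabla\bu_h,\nabla\bv_h)+(\nabla p_h,\bv_h)&=(\ff,\bv_h),\\
 \big(M*(\partial_t\bu_h+\nabla p_h-\ff)+\om(\bu_h)*\nabla M,\nabla q_h\big)&=(\bu_h,\nabla q_h).
\end{aligned}\right.
\end{equation}
No history has to be stored, because $y=M*g$ solves the pointwise equation $\partial_ty+\rho^{-2}y=g$, and $\nabla M=2\rho^{-3}\nabla\rho\,(M*M)$. A relaxation of this type, with a mesh-dependent time scale, underlies the dynamic subscales of \cite{CPGB07}.

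\begin{theorem}[space-time quasi-optimality]\label{thm:transient}
For every $\V_h$, problem \eqref{eq:semi} has a unique solution in $X_h:=H^1(\R;\bV_h)\times L^2(\R;Q_h)$ that vanishes for $t<0$, and
$\|\partial_t\bu_h\|+\|\nabla\bu_h\|+\|\rho\nabla p_h\|\le C(\Omega)\|\ff\|$.
In the parabolic energy norm $\|\bv\|_*^2:=\||\partial_t|^{1/2}\bv\|^2+\|\nabla\bv\|^2$,
\[
 \|\bu-\bu_h\|_*\le7(4C_H+3)\inf_{(\bv_h,q_h)\in X_h}\big(\|\bu-\bv_h\|_*^2+\|\rho\nabla(p-q_h)\|^2\big)^{1/2}.
\]
\end{theorem}
\begin{proof}
We have $\int_0^\infty M\,dt=\rho^2$ and $\int_0^\infty|\nabla M|\,dt\le\rho/2$, so all terms in \eqref{eq:semi} are square integrable in time. The Laplace transform turns \eqref{eq:semi} into the Galerkin system for \eqref{eq:res} with load $\widehat\ff(\lambda)$. This system is invertible and depends holomorphically on $\lambda$ for $\operatorname{Re}\lambda>0$. Existence, uniqueness and stability follow from \eqref{eq:res-stab} and the Paley--Wiener theorem. For the error estimate, apply \eqref{eq:res-cea} at $\lambda=i\xi$ with the Fourier transform of $(\bv_h,q_h)$, use $|m|\le\rho^2$, and integrate the square over $\xi\in\R$.
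\end{proof}

\section{The stationary Navier--Stokes problem}\label{sec:ns}
Let $\Omega\subset\R^d$, $d\in\{2,3\}$, satisfy \eqref{eq:hardy}, let $\delta\ff\in\bL^2$, and let $E$ be as in \eqref{eq:E}. We scale the viscosity to one and make no smallness assumption on $\ff$. A \emph{Navier--Stokes solution} is a field $\bu\in\bZ$ with
\[
 (\nabla\bu,\nabla\bv)+((\nabla\bu)\bu,\bv)=(\ff,\bv),\qquad\forall\bv\in\bZ,
\]
together with its de Rham pressure $p$. It satisfies $\|\nabla\bu\|\le E/2$ and, by interior regularity, $(\bu,p)\in\bH^2_{\rm loc}\times H^1_{\rm loc}$ \cite[Chapter IX]{Gal11}. It is \emph{nonsingular} if $\be=0$ is the only $\be\in\bZ$ with $(\nabla\be,\nabla\bv)+((\nabla\be)\bu+(\nabla\bu)\be,\bv)=0$ for all $\bv\in\bZ$.

\subsection{Reformulation}
Convection is not skew-symmetric once it enters the pressure equation. We truncate it there, and prove afterwards that the truncation is inactive for exact solutions. Let $\rho:=\min\{\delta/4,\ell\}$, and let $\bT$ be the projection of $\R^d$ onto the closed ball of radius $\frac13$ about the origin. Set
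\[
 \bN(\bb,\bu):=(\nabla\bu)\bb+\tfrac12(\dv\bu)\bb,\qquad
 n(\bw;\bu,\bv):=\tfrac12((\nabla\bu)\bw,\bv)-\tfrac12((\nabla\bv)\bw,\bu),
\]
so that $n(\bw;\bv,\bv)=0$ and $n(\bu;\bu,\bv)=(\bN(\bu,\bu),\bv)$. For $\bw\in\bL^4$, define
\[
 \sA_\bw[U,V]:=\sA[U,V]+n(\bw;\bu,\bv)+\big(\bN(\bT(\rho\bw),\bu),\rho\nabla q\big).
\]
The reformulation reads: find $U=(\bu,p)\in\V$ such that
\begin{equation}\label{eq:ns}
 \sA_\bu[U,V]=F[V],\qquad\forall V\in\V .
\end{equation}
Here $\gamma\le\frac12$ in \eqref{eq:c}, and $\|\bN(\bT(\rho\bw),\bv)\|\le\frac12\|\nabla\bv\|$. Hence
\begin{equation}\label{eq:ns-coer}
 \sA_\bw[V,V]\ge\tfrac12\|V\|_\rho^2,\qquad\forall\bw\in\bL^4,\ V\in\V .
\end{equation}
The forms $\sA_\bw$ are uniformly bounded for $\bw$ in bounded subsets of $\bL^4$. Moreover,
\begin{equation}\label{eq:limit}
 \bw_j\to\bw\text{ in }\bL^4,\quad U_j\rightharpoonup U,\quad V_j\to V\text{ in }\V\quad\Longrightarrow\quad\sA_{\bw_j}[U_j,V_j]\to\sA_\bw[U,V].
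\end{equation}
Indeed, $\bH^1_0\subset\bL^4$ is compact, and $\bT(\rho\bw_j)\otimes\rho\nabla q_j$ converges in $L^2$ by dominated convergence.

\begin{lemma}[pointwise bound]\label{lem:point}
There is $\ell_0>0$, depending only on $\Omega$ and $E$, with the following property for $\ell\le\ell_0$. Let $\sigma$ be Lipschitz with $0\le\sigma\le\rho$ and $|\nabla\sigma|\le\frac14$. If $(\bu,p)\in\bH^1_0\times H^1_{\rm loc}$ satisfies
\[
 -\Delta\bu+\bN(\bu,\bu)+\nabla p=\ff,\qquad\|\nabla\bu\|\le E,\qquad\|\sigma\nabla p\|\le E,
\]
then $|\sigma\bu|\le\frac14$ in $\Omega$.
\end{lemma}
\begin{proof}
Let $\ell\le1$ and fix $x$ with $r:=\sigma(x)>0$. On $B(x,r)$ we have $\delta\ge\sigma\ge3r/4$. On the unit ball $B_1$, the field $\tilde\bu(y):=r\bu(x+ry)$ solves $-\Delta\tilde\bu+\bN(\tilde\bu,\tilde\bu)=\bg$, where $\bg(y):=r^3(\ff-\nabla p)(x+ry)$. Scaling and the embedding $\bH^1_0\subset\bL^6$ give
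\[
 \|\bg\|_{B_1}+\|\nabla\tilde\bu\|_{B_1}+\|\tilde\bu\|_{L^6(B_1)}\le C(r^{2-d/2}+r^{1-d/6})E\le\theta:=2C\ell^{1/2}E .
\]
Suppose $\theta\le1$. Then $\|\bN(\tilde\bu,\tilde\bu)\|_{L^{3/2}(B_1)}\lesssim\theta$. The interior $W^{2,3/2}$ estimate for the Laplacian and Sobolev's embedding give $\|\nabla\tilde\bu\|_{L^3(B_{3/4})}\lesssim\theta$. Hence $\|\bN(\tilde\bu,\tilde\bu)\|_{B_{3/4}}\lesssim\theta$, and so $|\sigma(x)\bu(x)|=|\tilde\bu(0)|\lesssim\|\tilde\bu\|_{H^2(B_{1/2})}\lesssim\theta$. It suffices to take $\ell_0=\min\{1,c(\Omega)E^{-2}\}$ with $c(\Omega)$ small.
\end{proof}

\begin{proposition}[equivalence]\label{prop:ns}
Let $\ell\le\ell_0$. The solutions of \eqref{eq:ns} are exactly the Navier--Stokes solutions. Each of them satisfies $|\rho\bu|\le\frac14$ and $\rho\nabla\bu\in L^4$.
\end{proposition}
\begin{proof}
Let $U$ solve \eqref{eq:ns}. Then $\|U\|_\rho\le E$ by \eqref{eq:ns-coer}, and Lemma \ref{lem:point} (pointwise bound) gives $|\rho\bu|\le\frac14$. Thus $\bT(\rho\bu)=\rho\bu$ and $\delta\bN(\bu,\bu)\in\bL^2$, so $U$ solves \eqref{eq:pb} with load $\ff-\bN(\bu,\bu)$. By Theorem \ref{thm:reform} (coercive reformulation), $\bu\in\bZ$ and $U$ is a Navier--Stokes solution.

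Conversely, let $(\bu,p)$ be a Navier--Stokes solution. Let $\sigma_t:=t(\rho-1/k)_+$ for $t\in[0,1]$ and $k\in\mathbb N$. The quantity $\|\sigma_t\bu\|_{L^\infty}$ is finite and linear in $t$. Whenever it is at most $\frac13$, Lemma \ref{lem:ppe} with $m=\sigma_t^2$, $q=p$ and load $\ff-(\nabla\bu)\bu$ gives
\[
 \|\sigma_t\nabla p\|\le\|\delta\ff\|+\big(\tfrac13+\tfrac12\big)\|\nabla\bu\|\le E,
\]
and then it is at most $\frac14$ by Lemma \ref{lem:point}. By continuity in $t$, $|\sigma_1\bu|\le\frac14$. Letting $k\to\infty$ gives $|\rho\bu|\le\frac14$. Hence $\delta(\nabla\bu)\bu\in\bL^2$, and Theorem \ref{thm:reform} with load $\ff-(\nabla\bu)\bu$ yields $U\in\V$ and \eqref{eq:ns}.

Finally, $\delta\Delta\bu\in\bL^2$ by the momentum equation. By \eqref{eq:interior} and Lemma \ref{lem:density}, $\delta\nabla\bu\in H^1_0\subset L^4$.
\end{proof}

\subsection{Convergence and quasi-optimality}
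A \emph{discrete solution} is a $U_h\in\V_h$ with $\sA_{\bu_h}[U_h,V_h]=F[V_h]$ for all $V_h\in\V_h$. The last assertion below is of the type proved in \cite{BRR80}. Our argument combines a compactness step in the manner of \cite{Sch74} with the Leray--Schauder degree.

\begin{theorem}[Navier--Stokes with arbitrary pairs]\label{thm:ns}
Let $\ell\le\ell_0$. Every $\V_h$ contains a discrete solution, and all discrete solutions satisfy $\|U_h\|_\rho\le E$. Let $\V_j$ be a sequence of such spaces with $\dist(V,\V_j)\to0$ for each $V\in\V$.
\begin{enumerate}[label=(\roman*)]
\item Every sequence of discrete solutions $U_j\in\V_j$ has a subsequence that converges in $\V$ to a Navier--Stokes solution.
\item If $U$ is a nonsingular Navier--Stokes solution, there are discrete solutions $U_j\to U$. For each such sequence there is a constant $C$ such that, for all large $j$,
\[
 \|U-U_j\|_\rho\le C\inf_{V_j\in\V_j}\|U-V_j\|_\rho .
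\]
\end{enumerate}
\end{theorem}
\begin{proof}
For $\bw\in\bL^4$, let $S_h(\bw)\in\V_h$ be the Galerkin solution of the linear problem $\sA_\bw[\,\cdot\,,V_h]=F[V_h]$, and let $\bs_h(\bw)$ be its velocity. By \eqref{eq:ns-coer} and \eqref{eq:limit}, $S_h$ is well defined and continuous, and $\|S_h(\bw)\|_\rho\le E$. Discrete solutions correspond to fixed points of $\bs_h$, and one exists by Brouwer's theorem. We write $S_j,\bs_j$ for these maps on $\V_j$.

\step1{Perturbation estimate}
Let $U$ solve \eqref{eq:ns} and put $\eta_j:=\dist(U,\V_j)$. For $V\in\V_j$,
\begin{equation}\label{eq:err}
 \sA_\bw[S_j(\bw)-U,V]=-n(\bw-\bu;\bu,\bv)-\big(\bN(\bT(\rho\bw)-\rho\bu,\bu),\rho\nabla q\big).
\end{equation}
By Proposition \ref{prop:ns} (equivalence), $|\bT(\rho\bw)-\rho\bu|\le\rho|\bw-\bu|$ and $\rho\nabla\bu\in L^4$. The right-hand side is thus at most $C\|\bw-\bu\|_{L^4}\|V\|_\rho$. With \eqref{eq:ns-coer}, this gives, uniformly for $\bw$ in bounded subsets of $\bL^4$,
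\begin{equation}\label{eq:pert}
 \|S_j(\bw)-U\|_\rho\le C\big(\eta_j+\|\bw-\bu\|_{L^4}\big).
\end{equation}

\step2{Proof of (i)}
Along a subsequence, $U_j\rightharpoonup U$ in $\V$ and $\bu_j\to\bu$ in $\bL^4$. By \eqref{eq:limit}, $U$ solves \eqref{eq:ns}. Estimate \eqref{eq:pert} with $\bw=\bu_j$ shows that the convergence is strong.

\step3{Linearization}
Let $U$ be nonsingular. For $\be\in\bL^4$, let $K\be$ be the velocity of the solution $W\in\V$ of
\begin{equation}\label{eq:K}
 \sA_\bu[W,V]=-n(\be;\bu,\bv)-\big(\bN(\rho\be,\bu),\rho\nabla q\big),\qquad\forall V\in\V .
\end{equation}
Then $K:\bL^4\to\bH^1_0$ is linear and bounded, hence compact on $\bL^4$. If $K\be=\be$, then $W$ solves \eqref{eq:pb} with load $\bg=-\bN(\bu,\be)-\bN(\be,\bu)$, and $\delta\bg\in\bL^2$. By Theorem \ref{thm:reform}, $\be$ lies in $\bZ$ and solves the linearized equations, so $\be=0$. Thus $I-K$ is invertible.

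We claim that there is no subsequence along which one can find $t_j\in[0,1]$ and $\bw_j\ne\bu$ such that
\begin{equation}\label{eq:claim}
 r_j:=\|\bw_j-\bu\|_{L^4}\to0,\qquad\eta_j/r_j\to0,\qquad\bw_j-\bu=t_j\big(\bs_j(\bw_j)-\bu\big)+(1-t_j)K(\bw_j-\bu).
\end{equation}
Suppose otherwise, and set $\be_j:=(\bw_j-\bu)/r_j$ and $W_j:=(S_j(\bw_j)-U)/r_j$. By \eqref{eq:pert}, $W_j$ is bounded in $\V$. By \eqref{eq:claim}, $\be_j$ is then bounded in $\bH^1_0$. We may assume that $W_j\rightharpoonup W$, and that $\be_j\to\be$ in $\bL^4$ with $\|\be\|_{L^4}=1$.

The field $(\bT(\rho\bw_j)-\rho\bu)/(\rho r_j)$ is bounded pointwise by $|\be_j|$. It equals $\be_j$ outside the set $\{\rho|\bw_j-\bu|>\frac1{12}\}$, whose measure tends to zero. So it converges to $\be$ in $\bL^4$. Dividing \eqref{eq:err} by $r_j$ and using \eqref{eq:limit}, we see that $W$ solves \eqref{eq:K}. Its velocity is therefore $K\be$, and \eqref{eq:claim} gives $\be=K\be$. This is a contradiction.

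\step4{Proof of (ii)}
Consider the ball in $\bL^4$ with center $\bu$ and radius $\eta_j^{1/2}+1/j$. By Step 3, for large $j$ the linear homotopy between the compact maps $\bs_j$ and $\bw\mapsto\bu+K(\bw-\bu)$ has no fixed point on its boundary. The Leray--Schauder degree of $I-K$ is $\pm1$, so $\bs_j$ has a fixed point in the ball. The corresponding discrete solutions converge to $U$ by \eqref{eq:pert}.

Now let $U_j\to U$ be any discrete solutions. Step 3 with $t_j=1$ and $\bw_j=\bu_j$ shows that $\|\bu_j-\bu\|_{L^4}\le C\eta_j$ for some $C$ and all large $j$. Inserting this into \eqref{eq:pert} completes the proof.
\end{proof}

\section{Conclusions}\label{sec:concl}
A no-slip boundary does not force a saddle point structure on the Stokes problem. Adding a distance-weighted pressure Poisson equation to the constraint gives an equivalent coercive problem. Every conforming pair is then quasi-optimal, with a constant that depends on a flat domain only through Hardy's inequality. The same construction covers hypersurfaces with boundary, transient Stokes flow, and stationary Navier--Stokes flow with large data.

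Our results assume constant viscosity, loads with $\delta\ff\in\bL^2$, discrete pressures that are locally in $H^1$, and exact geometry and integration. The velocity estimates involve the best approximation of the pressure, so they are not pressure robust. We report no computations, and we have not treated the transient Navier--Stokes equations.

\end{document}
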